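\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\bA}{\mathbb A}
\newcommand{\bB}{\mathbb B}
\newcommand{\bJ}{\mathbb J}
\newcommand{\bK}{\mathbb K}
\newcommand{\bM}{\mathbb M}
\newcommand{\bP}{\mathbb P}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bD}{\boldsymbol\Delta}
\newcommand{\bS}{\boldsymbol\Sigma}
\newcommand{\Reg}{\mathrm{Reg}}
\newcommand{\HC}{\mathrm{HC}}
\newcommand{\ZFm}{\mathsf{ZF}^-}
\newcommand{\low}{\mathrm{low}}
\newcommand{\sat}{\models^*}
\newcommand{\restr}{\mathbin{\upharpoonright}}
\DeclareMathOperator{\Coll}{Coll}
\DeclareMathOperator{\Dec}{Dec}
\DeclareMathOperator{\dom}{dom}
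\DeclareMathOperator{\cf}{cf}
\title{The least projective complexity of a Bernstein set}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle
\begin{abstract}
Fischer, Friedman and Khomskii asked whether the equivalence of $\bD^1_2$ and $\bS^1_2$
measurability, known for tree forcings such as those of Sacks, Miller and Laver, persists at
the third projective level. We show that it can fail there and at any higher level. For each
$n\ge3$ it is consistent that all $\bD^1_n$ sets are Lebesgue measurable, have the Baire
property and are completely Ramsey, while there is a lightface $\Sigma^1_n$ Bernstein set.
For $n=3$ this needs no large cardinals, and for $n\ge4$ it is equiconsistent with an
inaccessible cardinal.
\end{abstract}

\section{Introduction}

For a pointclass $\Gamma$, let $\Reg(\Gamma)$ say that every set of reals in $\Gamma$ is
Lebesgue measurable, has the Baire property and is completely Ramsey. The last property is
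measurability for Mathias forcing. If $\Gamma$ is closed under continuous preimages, it implies
in turn measurability of all sets in $\Gamma$ for Laver, Miller and Sacks forcing
\cite{BL99,FFK14}. All of these fail if $\Gamma$ contains a \emph{Bernstein set}, that is, a set
which meets every nonempty perfect set and contains none. For each of the four forcings,
measurability of the $\bD^1_2$ sets implies measurability of the $\bS^1_2$ sets
\cite{IS89,BL99}. Fischer, Friedman and Khomskii ask whether implications of this kind hold at
the third level \cite{FFK14}.

Judah and Shelah obtained regularity of the $\bD^1_3$ sets without large cardinals
\cite{JS93}. In the presence of sharps the second-level characterizations have third-level
analogues \cite{Ik10}, and Schilhan showed that in the iterated Sacks model over $L$ even the
$\bS^1_3$ sets are Sacks measurable \cite{Sc25}. Models in which the $\bS^1_k$ sets are
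Lebesgue measurable and have the Baire property, while the reals have a $\Delta^1_{k+1}$
well-order, were found by Friedman for $k=3,4$ \cite[Theorem~8.51]{Fr00} and by Hoffelner and
M\"uller for all $k\ge3$, using Woodin cardinals \cite{HM26}. In those models regularity first
fails at a self-dual class. We place the first failure between $\bD^1_n$ and $\Sigma^1_n$.

\begin{theorem}\label{thm:main}
\leavevmode
\begin{enumerate}
\item In some ccc extension of $L$, $\Reg(\bD^1_3)$ holds and there is a lightface
$\Sigma^1_3$ Bernstein set.
\item If $L$ has an inaccessible cardinal and $n\ge4$, then in some generic extension of $L$,
$\Reg(\bD^1_n)$ holds and there is a lightface $\Sigma^1_n$ Bernstein set.
\end{enumerate}
\end{theorem}

Thus the answer is negative for all four forcings in a single model. The hypothesis of (2) is
necessary, since by Shelah's theorem Lebesgue measurability of the $\bS^1_3$ sets makes
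$\omega_1$ inaccessible in $L$ \cite{Sh84}.

We speak of generic extensions as if $L$ were a countable transitive model. For $k\ge1$, a set
of reals is $\Sigma^1_{k+1}$ exactly when it is $\Sigma_k$ over $\HC$. If $N\subseteq M$ are
models and $H$ is generic over $M$ for a forcing in $N$, then
\begin{equation}\label{eq:mutual}
 \text{every set of ordinals in }N[H]\cap M\text{ belongs to }N.
\end{equation}
We use two theorems of Mathias \cite{Ma77}, which hold both for Mathias forcing and for its
$\sigma$-centered version $\bM_U$ over a selective ultrafilter $U$. Any statement can be
decided without changing the stem of a condition, and every infinite subset of a generic real
is generic. To show that all $\bD^1_n$ sets are completely Ramsey it suffices, by taking
continuous preimages, to find for each such $A$ an infinite $y$ with $[y]^\omega\subseteq A$ or
$[y]^\omega\cap A=\varnothing$.

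\section{The third level}\label{sec:three}

In this section $\omega_1$ means $\omega_1^L$. We put a real into the Bernstein set by adding a
pattern of branches through Suslin trees, and we force $\Sigma^1_3$ statements whenever a
restricted class of iterations permits it. Both devices are used by Hoffelner \cite{Ho22}, and
the passage from upward absoluteness to $\bD^1_3$ regularity goes back to \cite{JS93}. The
additional point is that a real is coded only at the moment it is added, and that we keep track
of which statements can be forced using arbitrarily late trees. The following lemma is a
standard variant of Jensen's construction of a Suslin tree.

\begin{lemma}\label{lem:trees}
In $L$ there are normal $\omega_1$-trees $S_j\subseteq\omega^{<\omega_1}$, for
$j\in\omega_1\times\omega\times2$, such that every product of finitely many distinct $S_j$ is
ccc and the map $(j,\alpha)\mapsto S_j\cap\omega^\alpha$ is $\Sigma_1$ over $L_{\omega_1}$.
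\end{lemma}
\begin{proof}
At successor levels take all one-step extensions. At a limit $\alpha$, consider the trees built
so far with $j\in\alpha\times\omega\times2$. Let $L_\beta$ be the least level satisfying $\ZFm$
which contains their sequence and sees that $\alpha$ is countable. Take the $L$-least generic
over $L_\beta$ for the finite-support product of all cones in these trees, and put its branches
on level $\alpha$. For the other $j$ take the $L$-least cofinal branch through each node.

Given a maximal antichain $A$ in a finite product, take a countable $M\prec L_{\omega_2}$
containing $A$ and the indices, and put $\alpha=M\cap\omega_1$. The collapse of $M$ is a level
of $L$ in which $\alpha$ is uncountable, so $A\cap M\in L_\beta$. By genericity every tuple of
nodes of level $\alpha$ extends a member of $A\cap M$. Hence $A\subseteq M$.
\end{proof}

Fix in $L$ an almost disjoint family $\langle d_t:t\in L_{\omega_1}\rangle$ which is $\Sigma_1$
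over $L_{\omega_1}$. A real $c$ \emph{codes a branch} of $S_j$ if
$\{t\in S_j:c\cap d_t\text{ is finite}\}$ is a chain meeting every level. This is $\Pi_1$ over
$\HC$, and any cofinal branch can be given a code by $\sigma$-centered forcing \cite{JS70}. So
in every ccc extension of $L$ the set
\[
 B=\{x\in2^\omega:\exists\xi<\omega_1\ \exists\langle c_k:k<\omega\rangle\ \forall k\
 (c_k\text{ codes a branch of }S_{\xi,k,x(k)})\}
\]
is $\Sigma^1_3$.

For a perfect tree $T\subseteq2^{<\omega}$, let $\bK_\xi(T)$ consist of the pairs
$(s,\langle t_k:k<|s|\rangle)$ with $s\in T$ and $t_k\in S_{\xi,k,s(k)}$, ordered by extension
in each coordinate. It adds a Cohen branch $x_\xi$ of $T$ and then forces with the
finite-support product of the trees $S_{\xi,k,x_\xi(k)}$. We say that it \emph{uses} these
trees. A finite-support iteration on an interval $[\delta,\eta)\subseteq\omega_1$ is
\emph{admissible} if its $\xi$th iterand is forced to be either $\sigma$-linked of size at most
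$\omega_1$, or the part of some $\bK_\xi(T)$ below a condition. We present the iterands as
preorders on $\omega_1$ and the conditions as finite partial functions into $\omega_1$. An
admissible iteration then remains admissible, with the same order, in any outer model.
Tails, concatenations and restrictions below a condition are again admissible.

\begin{lemma}\label{lem:preserve}
Over $L$, an admissible iteration on $[0,\eta)$, with $\eta<\omega_1$, is ccc and forces every
finite product of distinct unused trees to be ccc.
\end{lemma}
\begin{proof}
We use induction on $\eta$. A $\sigma$-linked forcing keeps every ccc poset ccc. For
$\bK_\xi(T)$, the finite-support product of all previously unused trees is ccc after the Cohen
step, by the $\Delta$-system lemma. So the subproduct with which we force is ccc and leaves the
remaining product ccc. At a countable limit the iteration is ccc, and an uncountable antichain
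in a product of trees would have an uncountable subset in an earlier model.
\end{proof}

A $\Sigma^1_3$ statement with real parameters in a model $N$ is \emph{available above $\delta$}
in $N$ if some admissible iteration of $N$ on a countable interval $[\delta,\eta)$ forces it.
It is then available above every smaller ordinal. It is \emph{recurrent} in $N$ if it is
available above every $\delta<\omega_1$. Since $\Sigma^1_3$ statements are upward absolute, a
statement recurrent in $N$ is recurrent in every outer model of $N$.

Build in $L$ an admissible iteration on $[0,\omega_1)$ by appending countable pieces for the
following tasks.
\begin{enumerate}
\item[(a)] Given a $\Sigma^1_3$ statement, force it if it is recurrent in the current model.
\item[(b)] Given a real $a$, add a generic $y$ for a specified one of Cohen forcing, random
forcing and $\bM_U$, with $U$ selective in the current model. Then append trivial iterands up to
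an ordinal $\delta$ so large that every $\Sigma^1_3$ statement about $a$ and a finite
modification of $y$ which is now available above $\delta$ is recurrent.
\item[(c)] Given a perfect tree $T$, force with $\bK_\xi(T)$ at the current stage $\xi$ and add
codes for the resulting branches. Then force with the countable poset $T$.
\item[(d)] Force with the amoeba forcings for measure and category, which are $\sigma$-linked.
\end{enumerate}
Only countably many statements occur in (b). By the ccc, the lengths needed in (a) and (b) are
bounded by countable ordinals chosen in $L$. At each stage $\mathsf{CH}$ holds and there are
$\aleph_1$ nice names for reals, so we can treat every task at unboundedly many stages. Let
$G$ be generic and write $G_\xi$ for its restriction to $[0,\xi)$.

\begin{proposition}\label{prop:three}
In $L[G]$ the set $B$ is a Bernstein set and $\Reg(\bD^1_3)$ holds.
\end{proposition}
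\begin{proof}
Every real belongs to some $L[G_\xi]$, and a normal tree with a cofinal branch is not ccc. By
Lemma~\ref{lem:preserve}, every member of $B$ is therefore one of the reals $x_\xi$, and
$x_\xi$ first appears in $L[G_{\xi+1}]$. The first branch of $T$ added in (c) is in $B$. The
second first appears at a $\sigma$-linked step, so it is outside $B$.

Let $\varphi(y)$ and $\psi(y)$ be $\Sigma^1_3$ formulas with parameter $a$ defining a set $A$ and
its complement. Consider an instance of (b) for $a$ which adds $y$ to $N=L[G_\xi]$, so that
$L[G_\delta]=N[y]$. If $y'$ is a finite modification of $y$, then one of $\varphi(y')$ and
$\psi(y')$ holds in some $L[G_\eta]$. A condition of the iteration on $[\delta,\eta)$ forces
this, so that statement is available above $\delta$ in $N[y]$. Hence
\begin{equation}\label{eq:dich}
 \varphi(y')\text{ or }\psi(y')\text{ is recurrent in }N[y'].
\end{equation}
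On the other hand, if $z\in L[G]$ is any real generic over $N$, then a statement recurrent in
$N[z]$ is recurrent in all sufficiently late $L[G_\eta]$. By (a) it is true in $L[G]$.

Suppose $y$ is random. There are Borel sets $E_\varphi,E_\psi$ coded in $N$ which contain a
real $z$ random over $N$ exactly when $\varphi(z)$, respectively $\psi(z)$, is recurrent in
$N[z]$. By \eqref{eq:dich} their union contains all finite modifications of $y$, so it is conull
by the zero-one law. Random members of $E_\varphi$ are in $A$ and random members of $E_\psi$ are
not. By (d) almost every real is random over $N$, so $A$ is measurable. The same argument with
Cohen forcing gives the Baire property.

Finally suppose $y$ is $\bM_U$-generic. Choose $X\in U$ so that $(\varnothing,X)$ decides
whether each of $\varphi(\dot y)$ and $\psi(\dot y)$ is recurrent. Applying \eqref{eq:dich} to
$y\cap X$ shows that it forces one of them to be recurrent. Every infinite $z\subseteq y\cap X$
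in $L[G]$ is generic below $(\varnothing,X)$, so all such $z$ satisfy that formula in $L[G]$.
\end{proof}

Part (1) of Theorem~\ref{thm:main} follows.

\section{The higher levels}\label{sec:high}

\begin{theorem}\label{thm:high}
Let $n\ge4$ and let $\kappa$ be the least inaccessible cardinal of $L$. There is a generic
extension $W$ of $L$ in which $\omega_1=\kappa$, $\Reg(\bD^1_n)$ holds and there is a
$\Sigma^1_n$ Bernstein set.
\end{theorem}

Two ingredients of Section~\ref{sec:three} have to be replaced. Since $\omega_1$ must be
inaccessible to reals, almost disjoint coding gives way to Jensen coding \cite{BJW82,Fr00}, as
in the work of David \cite{Da82} and of Friedman and Schrittesser \cite{FS20}. Since
$\Sigma^1_n$ statements are not upward absolute, the codes must be invisible to
$\Sigma^1_{n-1}$ formulas. The idea of hiding a definable construction from the lower
projective levels is due to Harrington and was developed by Kanovei and Lyubetsky \cite{KL20}.
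We do it by prescribing bits of a generic set only at a sparse set of positions, much as in
Friedberg's jump inversion.

Subsection~\ref{sub:columns} constructs the coding forcing. Subsection~\ref{sub:hiding} shows
that the prescribed bits are never needed to witness a $\Sigma^1_{n-1}$ statement.
Subsection~\ref{sub:model} obtains $W$ inside the extension by a product of coding and collapse
forcings.

\subsection{Columns}\label{sub:columns}

The forcing below is a simplified form of Jensen's, and Lemma~\ref{lem:dist} adapts his
distributivity argument. We prove everything that we need about it.

We work in $L$. The letters $\mu,\nu,\lambda,\rho$ denote uncountable cardinals of $L$ below
$\kappa$, and cardinalities and successors are computed in $L$. Put $I_\mu=[\mu,\mu^+)$. For
successor $\mu$, partition $I_\mu\setminus\{\mu\}$ into unbounded sets $I_\mu^\gamma$,
$\gamma<\mu$. For each $\mu$ choose unbounded sets $Z_\xi\subseteq I_\mu$, for
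$\xi\in I_{\mu^+}$, with pairwise bounded intersections. Take them inside $I_\mu^0$ if $\mu$ is
a successor.

A limit cardinal $\lambda$ is singular. Choose a cofinal set $E_\lambda\subseteq\lambda$ of
order type $\cf\lambda$, consisting of successor cardinals above $\cf\lambda$. For
$\xi\in I_\lambda$, let $\beta(\xi)$ be least such that $L_{\beta(\xi)}$ contains a surjection
of $\lambda$ onto $\xi$. Recursively choose $f_\xi\in\prod_{\mu\in E_\lambda}I_\mu^{\cf\lambda}$
eventually exceeding each $f_\zeta$ with $\lambda\le\zeta<\xi$, and each $h\in L_{\beta(\xi)}$
which satisfies $h(\mu)<\mu^+$ on a tail of $E_\lambda$. This is possible because there are only
$\lambda$ such functions, and at $\mu$ we can exceed the first $\mu$ of them. Let $Z_\xi$ be the
range of $f_\xi$.

Each $Z_\xi$ is unbounded in $|\xi|$ and contains no successor cardinal. Moreover
\begin{equation}\label{eq:ad}
 Z_\xi\cap Z_\zeta\text{ is bounded in }|\xi|\qquad(\xi\ne\zeta).
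\end{equation}
The only case to check is that of limit cardinals $|\xi|<|\zeta|$. If $E_{|\zeta|}$ is
unbounded in $|\xi|$, then $\cf|\xi|<\cf|\zeta|$ and the two sets are disjoint. We make all
choices $L$-least, so that for each limit cardinal $\lambda$ their part below $\lambda$ is
uniformly definable in $L_\lambda$.

Fix a successor cardinal $\nu$. A \emph{height} is a function $h$ on a bounded, possibly empty,
initial segment of the cardinals in $[\nu,\kappa)$, with $\mu<h(\mu)<\mu^+$. Put
$d(h)=\bigcup_\mu[\mu,h(\mu))$. Call $h$ \emph{closed} if $Z_\xi\setminus d(h)$ is bounded in
$|\xi|$ whenever $\xi\in d(h)$ and $|\xi|$ is a limit cardinal.

Suppose $\kappa,z\in L_\theta\models\ZFm$, and let $H(\mu)$ be the set of elements definable in
$L_\theta$ from $\kappa$, $z$ and ordinals below $\mu$. Then
\begin{equation}\label{eq:hull}
 H(\mu)\cap[\mu,\kappa)\ne\varnothing\quad\Longrightarrow\quad
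 \mu\in H(\mu)\text{ and }H(\mu)\cap\mu^+\in I_\mu.
\end{equation}
Indeed, if $\mu\notin H(\mu)$, the next ordinal of $H(\mu)$ could not be a successor ordinal, a
singular ordinal or a successor cardinal, so it would be an inaccessible below $\kappa$. Given
a height $h_0$, take $\theta=\kappa^+$ and $z=h_0$. Then $h(\mu)=H(\mu)\cap\mu^+$ defines a
height above $h_0$ with the same domain. It is closed, since $\lambda\le\xi<h(\lambda)$ implies
$f_\xi\in H(\mu)$, and hence $f_\xi(\mu)<h(\mu)$, for all large $\mu\in E_\lambda$.

A \emph{label} is a partial function $w$ from the successor cardinals below $\kappa$ to $2$.
The \emph{column} $\bJ(\nu,w)$ consists of the triples $(h,x,F)$ such that
\begin{enumerate}
\item[(i)] $h$ is a closed height and $x\subseteq d(h)$;
\item[(ii)] if $\mu\in\dom h\cap\dom w$, then $\mu\in x$ iff $w(\mu)=1$;
\item[(iii)] if $\lambda\in\dom h$ is a limit cardinal and $\xi\in I_\lambda$, then $\xi\in x$
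iff $x\cap Z_\xi$ is unbounded in $\lambda$;
\item[(iv)] $F\subseteq d(h)\setminus x$, $F\subseteq\bigcup_{\mu\ge\nu}I_{\mu^+}$, and
$|F\cap I_{\mu^+}|\le\mu$ for all $\mu$.
\end{enumerate}
Put $(h',x',F')\le(h,x,F)$ if $d(h')\supseteq d(h)$, $x'\cap d(h)=x$, $F'\supseteq F$, and
$(x'\setminus x)\cap Z_\xi=\varnothing$ for all $\xi\in F$. The members of $F$ are
\emph{restraints}, and $\dom h$ is the \emph{domain} of the condition. The column is
\emph{unlabelled} if $w=\varnothing$.

For $c\subseteq I_\nu$, let $\Dec(c)$ be the unique $X\subseteq[\nu,\kappa)$ with
$X\cap I_\nu=c$ and
\begin{equation}\label{eq:decode}
 \xi\in X\iff X\cap Z_\xi\text{ is unbounded in }|\xi|\qquad(\nu^+\le\xi<\kappa).
\end{equation}

\begin{lemma}\label{lem:code}
A condition can be extended to any larger domain, with arbitrarily large heights. If the domain
is unchanged, $x$ and $F$ can be left unchanged. The union $X$ of the sets $x$ in a generic
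filter satisfies $X=\Dec(X\cap I_\nu)$ and determines the filter.
\end{lemma}
\begin{proof}
To enlarge the domain, add to $x$ the new cardinals required by (ii). If the old domain is
cofinal in a limit cardinal $\lambda$ which is now added to it, also add those
$\xi\in I_\lambda$ for which $x\cap Z_\xi$ is unbounded. They are bounded in $\lambda^+$, since
$h\in L_{\beta(\xi)}$ for all large $\xi$. Then take a sufficiently large closed height.

For limit $|\xi|$, \eqref{eq:decode} follows from (i) and (iii). Let $\xi\in I_{\mu^+}\cap d(h)$
with $\mu\ge\nu$. If $\xi\notin x$ we can add it to $F$, which bounds $X\cap Z_\xi$. If
$\xi\in x$, there are arbitrarily large $\eta\in Z_\xi\setminus h(\mu)$ lying in no $Z_\zeta$
with $\zeta\in F$. For successor $\mu$, add such an $\eta$ to $x$ and raise the heights. For
limit $\mu$, take $\eta$ so large that $f_\eta$ eventually exceeds $h$, add $\eta$ together with
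a tail of $Z_\eta$ above $\nu$ and disjoint from $d(h)$, and raise the heights. This tail
respects the restraints because it avoids the sets $I^0_{\mu'}$, and (iii) is preserved by
\eqref{eq:ad}. So \eqref{eq:decode} holds by genericity.

Finally, $(h,x,F)$ is in the filter exactly when $x=X\cap d(h)$ and $X\cap Z_\xi\subseteq d(h)$
for all $\xi\in F$. Indeed, in that case adding $F$ to the restraints of any sufficiently high
member of the filter gives a common extension.
\end{proof}

Products of columns are indexed by subsets of $\kappa$, and supports are bounded in $\kappa$.

\begin{lemma}\label{lem:dist}
If $\nu\le\nu_i$ and $i<\nu_i$ for all $i\in K$, then $\bA=\prod_{i\in K}\bJ(\nu_i,w_i)$ adds no
$\nu$-sequences of ordinals.
\end{lemma}
\begin{proof}
Let $p_0\in\bA$ and let $D_\alpha$, $\alpha<\nu$, be dense open sets. Put
$z=(\bA,p_0,\langle D_\alpha:\alpha<\nu\rangle)$, and let $\theta_\alpha$ be the $\alpha$th
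ordinal $\theta$ with $\kappa,z\in L_\theta\models\ZFm$. Form the hulls $H_\alpha(\mu)$ in
$L_{\theta_\alpha}$ as above. For $\mu\ge\nu$ they increase with $\alpha<\nu$, since
$\theta_\alpha$ is definable from $\kappa,z,\alpha$ in each later level.

Let $p_{\alpha+1}$ be the $L$-least extension of $p_\alpha$ in $D_\alpha$ whose height at $\mu$
in column $i$ is at least $H_\alpha(\mu)\cap\mu^+$ whenever $\mu$ is in the domain of
$p_\alpha(i)$. Take unions at limits. The recursion up to $\alpha<\nu$ can be performed in
$L_{\theta_\alpha}$, so $p_\alpha\in H_\alpha(\nu)$. We must check that the union at a limit
$\gamma\le\nu$ is a condition.

Let $(h,x,F)$ be its $i$th coordinate, and put $H(\mu)=\bigcup_{\alpha<\gamma}H_\alpha(\mu)$.
For $\mu\in\dom h$ and large $\alpha<\gamma$, the hull $H_\alpha(\mu)$ contains $p_\alpha$ and
$i$, and it contains $\mu$ by \eqref{eq:hull}. Therefore
\[
 h(\mu)=H(\mu)\cap\mu^+.
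\]
Closure of $h$, (ii) and (iv) are inherited from the $p_\alpha$. So is (iii) for
$\xi<h(\lambda)$, since some $p_\alpha$ has already decided a tail of $Z_\xi$.

Suppose $\xi\in I_\lambda\setminus h(\lambda)$. We have
$H(\lambda)\cap L_{\theta_\alpha}\prec L_{\theta_\alpha}$ for $\alpha<\gamma$, so by
condensation the transitive collapse $\pi$ maps $H(\lambda)$ onto some $L_{\bar\theta}$. The
ordinals $\pi(\theta_\alpha)$ are exactly the $\theta<\bar\theta$ with
$\pi(\kappa),\pi(z)\in L_\theta\models\ZFm$. For $\mu<\lambda$ the hulls formed in these levels
have the same intersections with $\mu^+$ as the $H_\alpha(\mu)$. Thus $h\restr\lambda$ is
definable over $L_{\bar\theta}$. Since $h(\lambda)=\pi(\lambda^+)$ is a cardinal of
$L_{\bar\theta}$, we have $\beta(\xi)>\bar\theta$. Hence $f_\xi$ eventually exceeds $h$, and
$x\cap Z_\xi$ is bounded in $\lambda$, as (iii) requires.
\end{proof}

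Let $\bA$ be a product of columns $\bJ(\nu_i,w_i)$ and one \emph{small factor}, by which we mean
a forcing in $L_\kappa$. A cardinal $\rho$ is a \emph{cut} of $\bA$ if the small factor has size
at most $\rho$ and $i<\max(\rho,\nu_i)$ for all $i$. Consider the dense set of conditions in
which every column with $\nu_i\le\rho$ has $\rho^+$ in its domain. The \emph{lower part}
$p_\low$ of such a condition consists of its small coordinate and the triples
$(h\restr\rho^+,x\cap\rho^+,F\cap\rho^{++})$ from these columns. The rest is its \emph{upper
part}, a condition in
\[
 \bA^{>\rho}=\prod_i\bJ(\max(\nu_i,\rho^+),w_i).
\]
The only requirement linking the two parts is that restraints in $I_{\rho^+}$ lie in
$d(h)\setminus x$. Hence $\bA$ is equivalent to $\bA^{>\rho}*\dot\bQ$, where $\bQ$ consists of
the lower parts whose restraints avoid the upper generic sets in their columns. We have
$|\bQ|\le\rho^{++}$. Two members of $\bQ$ which differ only in their restraints are compatible,
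so antichains of $\bQ$ have size at most $\rho^+$.

\begin{lemma}\label{lem:cut}
If $\rho$ is a cut, then $\bA$ preserves $\rho^{++}$, and every subset of $\rho$ which it adds is
added by the small factor and the columns with $\nu_i\le\rho$. If all large $\rho$ are cuts,
then $\kappa$ remains inaccessible.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:dist}, $\bA^{>\rho}$ adds no $\rho^+$-sequences. So it preserves $\rho^{++}$,
as does $\bQ$. A $\bQ$-name for a function from $\rho$ to the ordinals is given by $\rho$
antichains with values attached, and so may be taken in $L$. This gives the second assertion.
It also shows that $2^\rho\le\rho^{++}$ and $\cf\kappa>\rho$ in the extension.
\end{proof}

Call $\bA$ \emph{basic} if its index set is bounded in $\kappa$. After reindexing, a product of
two basic forcings is basic. The \emph{shape} of $\bA$ consists of the sequence of the $\nu_i$
and the small factor, and belongs to $L_\kappa$. Let $\bA^0\supseteq\bA$ be the unlabelled
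forcing of the same shape. We say that $\rho$ is \emph{above} $\bA$ if it is a cut and
$\nu_i\le\rho$ for all $i$. Let $Y$ be the bounded subset of $\kappa$ which canonically lists
the generic filter on the small factor and the sets $X_i\cap I_{\nu_i}$. By
Lemma~\ref{lem:code}, $Y$ generates the whole extension.

A \emph{sentence} is a propositional sentence in $L_\kappa$ built from the atoms
``$\gamma\in Y$'' by negation and infinite disjunction. Its size is the number of its
subformulas. For $\rho$ above $\bA$, let $\bA^0_\rho$ be the set of conditions of $\bA^0$ in
which the domain of every column has maximum $\rho^+$. This forcing belongs to $L_\kappa$ and
also adds a set $Y$. If every column of $p\in\bA^0$ reaches $\rho^+$, then restriction to
$\rho^{++}$ gives a condition $p|\rho\in\bA^0_\rho$. We say that $p$ \emph{locally forces}
$\sigma$ (at $\rho$) if $\sigma$ has size at most $\rho$ and $p|\rho$ forces $\sigma$ in
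$\bA^0_\rho$.

This relation does not mention labels. Like membership in $\bA^0$ and the order of $\bA^0$, it
is computed correctly in any $L_\lambda$ containing the data, with $\lambda$ a limit cardinal.
All three are therefore $\Sigma_2$ over $L_\kappa$.

\begin{lemma}\label{lem:local}
Let $\bA$ be basic, let $\rho$ be above $\bA$, and let $\sigma$ have size at most $\rho$. If
$p\in\bA$ forces $\sigma$, then some extension of $p$ in $\bA$ locally forces $\sigma$ at
$\rho$. If $p\in\bA$ locally forces $\sigma$ at $\rho$, then it forces $\sigma$ in $\bA$.
\end{lemma}
\begin{proof}
The second assertion follows by applying the first to $\neg\sigma$. For the first, we may assume
that every column of $p$ reaches $\rho^+$. In the upper extension choose, for each subformula
$\tau$, a maximal antichain $A_\tau\subseteq\bQ$ of conditions deciding $\tau$. Require that a
member forcing a disjunction forces one of its disjuncts, and that a member deciding an atom
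specifies the relevant bit of $Y$ outright. These antichains and decisions belong to $L$ by
Lemma~\ref{lem:dist}. Extend the upper part of $p$ to a condition $u$ which determines them and
whose heights at $\rho^+$ exceed all restraints occurring in them. Put $q=(u,p_\low)$.

Let $r\le q|\rho$ in $\bA^0_\rho$. The restraints of $r$ avoid the sets $x$ of $u$. Raising the
heights of $u$ without changing these sets gives a condition forcing $r_\low\in\dot\bQ$. So
$r_\low$ has a common extension with some $a\in A_\tau$. Discard from it all restraints except
those of $r_\low$ and $a$, and attach the top level of $r$. The result extends $r$ in
$\bA^0_\rho$.

A generic filter for $\bA^0_\rho$ containing $q|\rho$ thus selects a member $a_\tau$ of each
$A_\tau$. Finitely many of the $a_\tau$, together with $p_\low$, have a common extension with no
further restraints, so $u$ forces them to be compatible in $\dot\bQ$. Their decisions are
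therefore consistent. By induction on $\tau$, the generic set $Y$ satisfies $\tau$ exactly when
$a_\tau$ decides $\tau$ positively. Compatibility with $p_\low$ shows that $a_\sigma$ decides
$\sigma$ positively.
\end{proof}

\subsection{Hiding the labels}\label{sub:hiding}

Put $m=n-3$, and let $C$ be the club of limit cardinals $\gamma<\kappa$ with
$L_\gamma\prec_{\Sigma_m}L_\kappa$. \emph{From now on every label has domain contained in
$\{\gamma^+:\gamma\in C\}$.} Basic forcings are always those defined in $L$, even when we force
with them over a larger model.

Write $N\to N'$ if $N'=N[b]$ for a bounded $b\subseteq\kappa$ lying in an extension of $N$ by a
basic forcing. A \emph{stage} is a model $N$ with $L\to N$. In every stage $\kappa$ is
inaccessible. Suppose that $N\to N'$ and that $H$ is generic over $N'$ for a basic forcing. By
taking the quotient generic over $N'[H]$, we can choose a basic generic $H_0$ with
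$N'\subseteq N[H_0]$ so that $H$ is generic over $N[H_0]$. It follows that $\to$ is transitive,
and that
\begin{equation}\label{eq:square}
 N[b]\to N'[b]\quad\text{for every bounded }b\subseteq\kappa\text{ in }N[H].
\end{equation}

\begin{lemma}\label{lem:easton}
If $N$ is a stage, $N\to N'$, and $g\in N'$ is $\Coll(\omega,i)$-generic over $N$ for some
$i<\kappa$, then $N[g]\to N'$.
\end{lemma}
\begin{proof}
Take basic generics $H_0$ and $H$ with $N\subseteq L[H_0]$, $N'\subseteq N[H]$ and $H$ generic
over $L[H_0]$. Let $\rho>i$ be above the product of the two forcings, and let $H^{>\rho}$ be
the upper part of $H$. By Lemma~\ref{lem:cut} it adds no subset of $\rho$ to $L[H_0]$, and hence
none to $N$ by \eqref{eq:mutual}. So $g$ is generic over $N[H^{>\rho}]$, and $H^{>\rho}$ is
generic over $N[g]$. Now $N[H]$ is an extension of $N[H^{>\rho}]$, and hence of
$N[g][H^{>\rho}]$, by a forcing of size less than $\kappa$. That forcing is absorbed by some
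$\Coll(\omega,\rho')$. Thus $N[H]$ is contained in a basic extension of $N[g]$.
\end{proof}

For $k\ge3$ we write $\Sigma^1_k$ formulas as $\exists z\,\neg\theta$, with $\theta$ in
$\Sigma^1_{k-1}$. We define a relation $N\sat\varphi$, for stages $N$ and formulas with real
parameters in $N$, in the manner of Robinson's infinite forcing \cite{Ro71}. For $\Sigma^1_2$
formulas it is truth in $N$. Put $N\sat\neg\theta$ iff $N\sat\theta$ fails, and
\[
 N\sat\exists z\,\neg\theta(z)\iff
 \text{there are }N\to N'\text{ and }z\in N'\text{ with }N'\sat\neg\theta(z).
\]
In this situation, if $N'=N[b]$, we call $b$ a \emph{witness} over $N$. For formulas of bounded
complexity, $\sat$ is definable in $N$ by means of the forcing relation.

\begin{lemma}\label{lem:persist}
If $N\to N'$ are stages and $\varphi$ has parameters in $N$, then $N\sat\varphi$ iff
$N'\sat\varphi$.
\end{lemma}
\begin{proof}
The base case is Shoenfield's theorem. For $\varphi=\exists z\,\neg\theta$, the downward
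direction follows from transitivity. Conversely, suppose a condition in a basic forcing forces
the existence of a witness over $N$. Take $H$ generic over $N'$ containing it, and a witness
$b\in N[H]$. By \eqref{eq:square} and the induction hypothesis, $b$ is a witness over $N'$.
\end{proof}

\begin{proposition}\label{prop:hide}
If $N$ is a stage, $\varphi$ is $\Sigma^1_{k+1}$ with $2\le k\le m+1$, and $N\sat\varphi$, then
some extension of $N$ by an unlabelled basic forcing contains a witness.
\end{proposition}
\begin{proof}
A \emph{term} for a basic forcing consists of an ordinal $\gamma<\kappa$ and a formula with
ordinal parameters below $\gamma$. Its value is the subset of $\gamma$ defined by the formula
over $L_\gamma[Y]$. Terms do not depend on labels, and every bounded subset of $\kappa$ in the
extension is the value of one. For a finite tuple $\vec t$ of terms, let $\varphi^*(\vec t\,)$
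say that $L[\vec t\,]\sat\varphi$, where designated entries of $\vec t$, intersected with
$\omega$, serve as parameters.

A $\Pi^1_2$ statement about values of terms is expressed by a sentence which does not depend on
labels. To see this, take the least $\rho$ above the forcing which bounds the positions of $Y$
and the terms. By Lemma~\ref{lem:cut}, $L_{\rho^{++}}[Y]$ contains all reals of $L[Y]$. Truth in
$L_{\rho^{++}}[Y]$ translates into a sentence through the usual ramified language.

Let $\varphi=\exists z\,\neg\theta$. By induction on $k$, say that $p\in\bA^0$ \emph{secures}
$\varphi(\vec t\,)$ if there are an unlabelled basic $\bB^0$ with generic set $Y'$, a condition
$r\in\bB^0$, and terms $u,v$ for the product, given by definitions over levels of
$L[\vec t,Y']$, such that the following holds with $v$ designated for $z$.
\begin{itemize}
\item If $k=2$, then $(p,r)$ locally forces the sentence expressing $\neg\theta(\vec t,u,v)$.
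\item If $k>2$, then no extension of $(p,r)$ in $\bA^0\times\bB^0$ secures $\theta(\vec t,u,v)$.
\end{itemize}
This is a $\Sigma_k$ relation over $L_\kappa$ of $p$, $\vec t$ and the shape of $\bA$. We prove
two assertions for all basic $\bA$ and all $p\in\bA$, by simultaneous induction on $k\le m+1$.
\begin{enumerate}
\item[(A)] If $p$ secures $\varphi(\vec t\,)$, then it forces in $\bA$ that
$\varphi^*(\vec t\,)$ holds and that an unlabelled forcing can add a witness over $L[\vec t\,]$.
\item[(B)] If $p$ forces $\varphi^*(\vec t\,)$ in $\bA$, then some extension of $p$ in $\bA$
secures $\varphi(\vec t\,)$.
\end{enumerate}

For (A), the pair $(p,r)$ forces $\neg\theta^*(\vec t,u,v)$ in $\bA\times\bB^0$. This follows
from Lemma~\ref{lem:local} if $k=2$, and from (B) for $\theta$ if $k>2$. The values of $u$ and
$v$ lie in the $\bB^0$-extension of $L[\vec t\,]$, so together they give a witness.

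For (B), there are $p'\le p$, a possibly labelled basic $\bB$, a condition $r'\in\bB$ and terms
$u,v$ as above such that $(p',r')$ forces $\neg\theta^*(\vec t,u,v)$ in $\bA\times\bB$. If
$k=2$, Lemma~\ref{lem:local} gives an extension $(p'',r'')$ which forces this locally. Then
$p''$ secures $\varphi(\vec t\,)$ by means of $r''\in\bB^0$.

If $k>2$, let $\gamma\in C$ be least such that $L_\gamma$ contains $p'$, $r'$, the terms and the
two shapes. By minimality $C\cap\gamma$ is bounded in $\gamma$. Extend $(p',r')$ to
$(p'',r'')\in(\bA\times\bB)\cap L_\gamma$ with every column reaching past $\delta^+$ for all
$\delta\in C\cap\gamma$. Any extension of this pair in $(\bA^0\times\bB^0)\cap L_\gamma$ obeys
all labels, and so belongs to $\bA\times\bB$. If some extension in $\bA^0\times\bB^0$ secured
$\theta(\vec t,u,v)$, there would be one in $L_\gamma$, since $k-1\le m$. By (A) it would force
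$\theta^*(\vec t,u,v)$ in $\bA\times\bB$, a contradiction. Thus $p''$ secures
$\varphi(\vec t\,)$.

The given stage is $L[\vec t\,]$ inside some basic extension of $L$, with the parameters of
$\varphi$ among the values of $\vec t$. By (B) the generic filter contains a condition securing
$\varphi(\vec t\,)$, and (A) applies.
\end{proof}

\subsection{Choosing a submodel}\label{sub:model}

Divide $\kappa$ into \emph{blocks} $[\omega\xi,\omega\xi+\omega)$, and put
$j(\xi,k,e)=\omega\xi+4k+e$ for $k<\omega$ and $e<4$. Let $\nu_j=\max(|j|,\omega)^+$. At the
coordinate $j=j(\xi,k,e)$ we place a labelled column $\bJ(\nu_j,w_j)$ if $e<2$, the unlabelled
column $\bJ(\nu_j,\varnothing)$ if $e=2$, and $\Coll(\omega,j)$ if $e=3$. Let $\bP$ be the
product, with bounded support on the columns and finite support on the collapses. For
$K\subseteq\kappa$ in $L$, let $\bP_K$ be its restriction to $K$, and use the same notation for
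generic filters. If $K$ is bounded, $\bP_K$ is basic.

Every $\rho$ is a cut for the column part of $\bP$. By Lemma~\ref{lem:cut} and the chain
condition of the L\'evy collapse, $\bP$ forces $\kappa=\omega_1$, and every bounded subset of
$\kappa$ added by $\bP_K$ is added by some $\bP_{K\cap\delta}$ with $\delta<\kappa$.

Call $c\subseteq I_{\nu_j}$ a \emph{code for $j$} if the characteristic function of $\Dec(c)$
extends $w_j$. Column $j$ adds such a code by Lemma~\ref{lem:code}.

\begin{lemma}\label{lem:labels}
The labels can be chosen so that the relation $w_j(\mu)=e$ is $\Sigma_{m+1}$ over $L_\kappa$
and, for every labelled coordinate $j$, the forcing $\bP_{\kappa\setminus\{j\}}$ forces that
there is no code for $j$.
\end{lemma}
\begin{proof}
We proceed by recursion along $C$. At its $(\alpha+1)$st member $\gamma$ consider the
$\alpha$th element of $L$, which belongs to $L_\gamma$. Suppose it is a tuple $(j,K,p,t)$, where
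$j$ is a labelled coordinate, $j\notin K\subseteq\kappa$, the condition $p\in\bP_K^0$ obeys the
labels assigned so far, and $t$ is a term for $\bP_K^0$. By \eqref{eq:decode}, the assertion
$\gamma^+\in\Dec(t\cap I_{\nu_j})$ is a sentence $\sigma$ of size at most $\gamma^+$. Take the
$L$-least $q\le p$ in $(\bP_K^0)_{\gamma^+}$ which obeys the labels assigned so far and decides
$\sigma$ in that forcing. Put $w_j(\gamma^+)=0$ if $q$ forces $\sigma$, and $w_j(\gamma^+)=1$
otherwise. No other values are assigned.

Since $j\notin K$, and later assignments lie beyond the domains of $q$, we have $q\in\bP_K$. By
Lemma~\ref{lem:local} it forces that $t$ is not a code for $j$. Such conditions are dense in
$\bP_K$, which proves the second assertion.

The relation $L_\gamma\prec_{\Sigma_m}L_\kappa$ is $\Pi_m$, and for $\gamma\in C$ the set
$C\cap\gamma$ is computed correctly in $L_\gamma$. So the recursion through $\gamma$ can be
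performed in $L_\lambda$ for any limit cardinal $\lambda>\gamma$. This gives the complexity
bound.
\end{proof}

Consequently, in any intermediate model with $\omega_1=\kappa$, being a code for $j$ is
$\Pi_{m+1}$ over $\HC$, uniformly in $j$. The set
\[
 B=\{x\in2^\omega:\exists\xi<\kappa\ \exists\langle c_k:k<\omega\rangle\ \forall k\
 (c_k\text{ is a code for }j(\xi,k,x(k)))\}
\]
is then $\Sigma_{m+2}$ over $\HC$, that is, $\Sigma^1_n$.

All intervals below are unions of blocks. Let $K$ be a bounded interval, let $H$ be
$\bP_K$-generic over a stage $N$, and let $b\in N[H]$ be a bounded subset of $\kappa$. Say that
$b$ \emph{omits} $j\in K$ if $b\in N[H_{K\setminus\{j\}}]$. Call $b$ \emph{clean} over $N$ if
for each block $\xi$ of $K$ there is $x\in2^\omega\cap N[H]\setminus N$ such that $b$ omits
$j(\xi,k,1-x(k))$ for all $k$. We call $x$ a \emph{pattern} for that block. A set which omits
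all labelled coordinates is clean, and a clean set remains clean when $K$ is enlarged.

A $\Sigma^1_k$ statement with $3\le k\le n$ and parameters in $N$ is \emph{available above
$\delta$} in $N$ if, for some $\eta<\kappa$, a condition of $\bP_{[\delta,\eta)}$ forces over
$N$ that it has a clean witness. It is \emph{recurrent} in $N$ if this holds for arbitrarily
large, equivalently all, $\delta<\kappa$.

\begin{lemma}\label{lem:recurrent}
Let $N$ be a stage. A statement recurrent in $N$ is recurrent in every $N'$ with $N\to N'$. If
$\varphi$ is $\Sigma^1_k$ with $3\le k<n$ and $N\sat\varphi$, then $\varphi$ is recurrent in $N$.
\end{lemma}
\begin{proof}
Given a condition forcing a clean witness over $N$, take $H$ generic over $N'$ containing it.
The witness $b\in N[H]$ is also a witness over $N'$, by \eqref{eq:square} and
Lemma~\ref{lem:persist}. It still omits the same coordinates, and its patterns are outside $N'$
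by \eqref{eq:mutual}. So it is clean over $N'$.

For the second assertion, Proposition~\ref{prop:hide} gives a condition $r$ in an unlabelled
basic $\bB$ which forces a witness. Fix $\delta$ and let $H$ be $\bP_{[\delta,\kappa)}$-generic
over $N$. Choose in $L$ as many unlabelled columns above $\delta$ as $\bB$ has columns. Choose
$\rho$ above their product, above $\bB$ and beyond the domains of $r$. The upper parts of the
chosen columns give a $\bB^{>\rho}$-generic over $N$, and $r$ extends to a member of the
corresponding quotient $\bQ$. Since $\kappa$ is inaccessible in this upper extension, a
sufficiently late collapse coordinate makes its family of dense subsets of $\bQ$ countable.
Thus boundedly many unlabelled columns and collapse coordinates add a $\bB$-generic over $N$
containing $r$. The resulting witness omits all labelled coordinates.
\end{proof}

Let $G$ be $\bP$-generic over $L$. We define a continuous increasing sequence
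$\langle\delta_\alpha:\alpha\le\kappa\rangle$ with $\delta_0=0$, and bounded sets
$b_\alpha\subseteq\kappa$ for $\alpha<\kappa$. Let $s_\alpha\subseteq\kappa$ canonically code
$\langle(b_\beta,\delta_{\beta+1}):\beta<\alpha\rangle$, and put
\[
 N_\alpha=L[s_\alpha],\qquad K_\alpha=[\delta_\alpha,\delta_{\alpha+1}),\qquad W=L[s_\kappa].
\]
Each $b_\alpha$ will belong to $N_\alpha[G_{K_\alpha}]$ and be clean over $N_\alpha$. There are
three kinds of steps.
\begin{enumerate}
\item[(a)] \emph{Witnessing.} We are given a $\Sigma^1_k$ statement, $3\le k\le n$, with
parameters in $N_\alpha$. If it is not recurrent in $N_\alpha$, put $b_\alpha=\varnothing$.
Otherwise take the least $\eta$ such that $N_\alpha[G_{[\delta_\alpha,\eta)}]$ contains a clean
witness, and let $b_\alpha$ be the least one in the canonical order of
$L[s_\alpha,G_{[\delta_\alpha,\eta)}]$. Such an $\eta$ exists by genericity, because supports
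are bounded.
\item[(b)] \emph{Collapsing.} Let $b_\alpha$ code the generic at the first collapse coordinate
above $\delta_\alpha$ and $(2^{\aleph_0})^{N_\alpha}$.
\item[(c)] \emph{Coding.} We are given a perfect tree $T\in N_\alpha$. Write
$\delta_\alpha=\omega\xi$, and read off a canonical $x\in[T]\setminus N_\alpha$ from the first
collapse generic in block $\xi$. Let $b_\alpha$ code $x$ and the sequence of the sets
$X_j\cap I_{\nu_j}$ for $j=j(\xi,k,x(k))$, $k<\omega$.
\end{enumerate}
In each case let $\delta_{\alpha+1}$ be the least limit ordinal above $\delta_\alpha$ and all
coordinates consulted such that
\begin{equation}\label{eq:restraint}
 \text{every statement available above }\delta_{\alpha+1}\text{ in }N_\alpha[b_\alpha]
 \text{ is recurrent there.}
\end{equation}
It exists because $\kappa$ is inaccessible in $N_\alpha[b_\alpha]=N_{\alpha+1}$. We use a
bookkeeping function in $L$, referring to reals by their positions in the canonical orders of
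the models $L[s_\beta]$, so that every task with parameters in some $N_\beta$ is treated
unboundedly often.

Step $\alpha$ is defined absolutely from $s_\alpha$ and $G_{K_\alpha}$. Hence, by induction
along the construction,
\begin{equation}\label{eq:tail}
 s_\beta\in N_\alpha[G_{[\delta_\alpha,\delta_\beta)}]\qquad(\alpha<\beta\le\kappa).
\end{equation}
If $\alpha\le\gamma<\beta$ and $b_\gamma$ omits $j\in K_\gamma$, then also
\begin{equation}\label{eq:omit}
 s_\beta\in N_\alpha[G_{[\delta_\alpha,\delta_\beta)\setminus\{j\}}].
\end{equation}
Indeed, this model can run the recursion up to $\gamma$, take $b_\gamma$ and $\delta_{\gamma+1}$
as parameters, and continue. So for $\alpha<\beta<\kappa$ the models $N_\alpha\to N_\beta$ are
stages and $s_\beta$ is clean over $N_\alpha$.

A bounded subset of $\kappa$ in $W$ belongs to some $L[G_{[0,\delta_\alpha)}]$, and hence to
$N_\alpha$ by \eqref{eq:mutual} and \eqref{eq:tail}. The collapsing steps give
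$\omega_1^W=\kappa$. As an intermediate model of $\mathsf{ZFC}$, $W$ is a generic extension of
$L$.

\begin{lemma}\label{lem:bernstein}
In $W$ the set $B$ is a Bernstein set.
\end{lemma}
\begin{proof}
The coding steps put a branch of every perfect tree $T$ into $B$. For a branch outside $B$, take
a collapsing step $\alpha$ with $T\in N_\alpha$, and $x\in[T]\cap N_{\alpha+1}\setminus N_\alpha$.
Let $\xi$ be a block of some $K_\gamma$. We claim that $b_\gamma$ omits $j(\xi,k,x(k))$ for some
$k$. For $\gamma=\alpha$ it omits every labelled coordinate. Otherwise it suffices to see that a
pattern $x'$ for this block differs from $x$. If $\gamma>\alpha$, then $x\in N_\gamma$ and
$x'\notin N_\gamma$. If $\gamma<\alpha$, then $x'\in L[G_{[0,\delta_\alpha)}]$, and this model
does not contain $x$ by \eqref{eq:mutual}.

For the omitted coordinate $j$, \eqref{eq:omit} gives $W\subseteq L[G_{\kappa\setminus\{j\}}]$.
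By Lemma~\ref{lem:labels} there is no code for $j$ in $W$. Since $\xi$ was arbitrary,
$x\notin B$.
\end{proof}

\begin{lemma}\label{lem:truth}
Let $\varphi$ be $\Sigma^1_k$ with parameters in $N_\alpha$, where $\alpha<\kappa$.
\begin{enumerate}
\item If $2\le k<n$, then $W\models\varphi$ iff $N_\alpha\sat\varphi$.
\item If $3\le k\le n$ and $\varphi$ is recurrent in $N_\alpha$, then $W\models\varphi$.
\item If $k=n$, $\alpha$ is a successor and $W\models\varphi$, then $\varphi$ is recurrent in
$N_\alpha$.
\end{enumerate}
\end{lemma}
\begin{proof}
We use induction on $k$, starting from Shoenfield's theorem. Let
$\varphi=\exists z\,\neg\theta$. If it is recurrent in $N_\alpha$, it remains recurrent in all
later stages by Lemma~\ref{lem:recurrent}. A witnessing step gives
$N_{\beta+1}\sat\neg\theta(z)$ for some $\beta$ and $z$, and then $W\models\neg\theta(z)$ by (1)
for $\theta$. This proves (2). Together with Lemma~\ref{lem:recurrent} it proves the implication
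from right to left in (1).

If $W\models\neg\theta(z)$, choose $\beta>\alpha$ with $z\in N_\beta$. Then
$N_\beta\sat\neg\theta(z)$, so $s_\beta$ is a witness over $N_\alpha$. This finishes (1). The
witness is clean, so $\varphi$ is available above $\delta_\alpha$ in $N_\alpha$. Now (3) follows
from \eqref{eq:restraint}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:high}]
Only regularity remains. Let $\varphi(y)$ and $\psi(y)$ be $\Sigma^1_n$ formulas defining a set
$A$ and its complement in $W$. Choose a collapsing step $\alpha$ such that $N=N_\alpha$ contains
their parameters, and let $i$ be its collapse coordinate. By Lemma~\ref{lem:truth}(3),
$N_{\alpha+1}$ satisfies that for every real $y$, one of $\varphi(y)$ and $\psi(y)$ is
recurrent. By homogeneity this holds in every $\Coll(\omega,i)$-extension $N[g]$ of $N$.

If such a generic $g$ belongs to $W$, then it belongs to some $N_\beta$ with $\beta>\alpha$, and
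$N[g]\to N_\beta$ by Lemma~\ref{lem:easton}. By Lemmas~\ref{lem:recurrent}
and~\ref{lem:truth}(2), all statements recurrent in $N[g]$ are true in $W$. So a real
$y\in N[g]$ is in $A$ exactly when $\varphi(y)$ is recurrent in $N[g]$.

Now let $y\in W$ be a Cohen, random or Mathias real over $N$. Since $\omega_1^W$ is
inaccessible in $N[y]$, there is in $W$ a $\Coll(\omega,i)$-generic $g'$ over $N[y]$. By the
choice of $i$, the model $N[y][g']$ is a $\Coll(\omega,i)$-extension of $N$. Therefore
\begin{equation}\label{eq:solovay}
 y\in A\iff N[y]\models\text{``$\Coll(\omega,i)$ forces that $\varphi(y)$ is recurrent''}.
\end{equation}
We finish as in \cite{So70,Ma77}. The model $N$ has only countably many sets of reals from the
point of view of $W$. So almost all reals are random over $N$, and comeager many are Cohen over
$N$. By \eqref{eq:solovay}, $A$ agrees with a Borel set on each of these two classes. Finally,
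choose a Mathias condition $(\varnothing,X)$ of $N$ deciding the right side of
\eqref{eq:solovay} for the generic real, and a generic $y\subseteq X$ in $W$. All infinite
subsets of $y$ are generic below this condition, so $[y]^\omega$ is contained in $A$ or
disjoint from it.
\end{proof}

With this, both parts of Theorem~\ref{thm:main} are established.

\begin{remark}
The lower bound for Theorem~\ref{thm:main}(2) comes from Lebesgue measurability. We do not
claim that an inaccessible is needed to separate $\bD^1_n$ from $\bS^1_n$ for the four tree
forcings alone when $n\ge4$.
\end{remark}

\section{AI Disclosure}
This paper, including its proofs, was produced by an AI system.

\end{document}
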